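\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\tfrac12}
\numberwithin{equation}{section}

\begin{document}
\title{Steep descents of the argument of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The argument $S(t)$ of the Riemann zeta-function falls at its greatest possible rate across a gap between the ordinates of two zeros. Without any hypothesis, we prove that the proportion of gaps longer than $\nu$ mean spacings is at most
$$(\log\nu)^{-(2+o(1))\nu}\qquad(\nu\to\infty),$$
uniformly in the height. The earlier unconditional bounds decay only exponentially in $\nu$. For $L$-functions of arbitrary degree, we show that Littlewood's conditional gap bound $O(1/\log\log t)$ holds unconditionally outside a very small set of $t$.
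\end{abstract}
\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta(s)$, and let $N(t)$ count those with $0<\gamma\le t$, with multiplicity. Away from the ordinates of the zeros,
$$N(t)=\frac t{2\pi}\log\frac t{2\pi e}+\frac78+S(t)+O\Big(\frac1t\Big),\qquad S(t)=\frac1\pi\arg\zeta(\hh+it).$$
The oscillations of $S(t)$ therefore measure how unevenly the ordinates are spread.

On the Riemann hypothesis (RH), Littlewood \cite{L2} showed that $S(t)\ll\log t/\log\log t$; see \cite{CCM} for the best known constant. In the other direction, building on Bondarenko and Seip \cite{BS}, Chirre and Mahatab \cite{CM} proved on RH that
$$S(t)=\Omega_\pm\Bigg(\sqrt{\frac{\log t\log\log\log t}{\log\log t}}\Bigg).$$
Farmer, Gonek and Hughes \cite{FGH} predict that the true order is $\sqrt{\log t\log\log t}$. We have not been able to improve either bound on the maximal order. Our results concern the narrower question of how often the steepest oscillations can occur when RH is not assumed. For lower bounds on the frequency of large oscillations, see \cite{D,Z}.

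For $T\le t\le2T$ and $h=2\pi\nu/\log T\le1$ we have
$$N(t+h)-N(t)=\nu+S(t+h)-S(t)+O(1).$$
Thus $S$ can fall by at most about $\nu$ on $[t,t+h]$, and it does so exactly when this interval contains almost no ordinates. Two kinds of results restrict such intervals. The first kind is pointwise. Let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates. Littlewood \cite{L1,L2} proved
\begin{equation}\label{little}
\gamma_{n+1}-\gamma_n\ll\frac1{\log\log\log\gamma_n},\qquad\text{and on RH}\qquad\gamma_{n+1}-\gamma_n\ll\frac1{\log\log\gamma_n}.
\end{equation}
Hall and Hayman \cite{HH} obtained the constant $\pi/2+o(1)$ in the first estimate.

The second kind is statistical, and goes back to Fujii \cite{Fu}. Put $\delta_n=(\gamma_{n+1}-\gamma_n)\log\gamma_n/2\pi$. The best unconditional bound known to us is
\begin{equation}\label{old}
\#\{n:\gamma_n\le T,\ \delta_n\ge\nu\}\ll N(T)\,e^{-c\nu}
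\end{equation}
for some $c>0$; see Korolev \cite{K}. It also follows from Tsang's moment estimate \cite[Theorem 4]{Ts}. Exponential decay is a natural limit for these arguments. Zero-density theorems allow a zero at distance $\nu/\log T$ from the critical line with frequency $e^{-O(\nu)}$, and one such zero spoils the approximation of $S(t)$ by a sum over primes. Our main result passes this limit.

\begin{theorem}\label{main}
For every $\delta>0$ there is $Q_0>0$ such that, whenever $k\ge1$ and $Q_0k\le\nu\le(\log T)/2\pi$,
$$\meas\Big\{t\in[T,2T]:N\Big(t+\frac{2\pi\nu}{\log T}\Big)-N(t)\le k\Big\}\le T\Big(\log\frac\nu k\Big)^{-(2-\delta)\nu}.$$
\end{theorem}

\begin{corollary}\label{gaps}
For $\delta>0$, $\nu\ge\nu_0(\delta)$ and all $T>0$,
$$\#\{n:\gamma_n\le T,\ \delta_n\ge\nu\}\le N(T)\,(\log\nu)^{-(2-\delta)\nu}.$$
Consequently $\sum_{\gamma_n\le T}e^{A\delta_n}\ll_AN(T)$ for every $A>0$.
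\end{corollary}

So \eqref{old} holds for every $c$. In particular, long gaps are rarer among the zeros than in a Poisson process. The random matrix prediction, $\exp(-(\pi^2/8+o(1))\nu^2)$, is still far smaller.

The method also applies where no density theorem near the critical line is available. By an \emph{$L$-function of degree $d\ge1$} we mean a product
$$F(s)=\prod_p\prod_{j=1}^d\big(1-\alpha_j(p)p^{-s}\big)^{-1},\qquad|\alpha_j(p)|\le1,$$
with the following property. For some $q>0$, some integer $r\ge0$ and some $\mu_j$ with $\re\mu_j\ge0$, the function
$$\xi_F(s)=(s(s-1))^rq^sF(s)\prod_{j=1}^d\Gamma\Big(\frac{s+\mu_j}2\Big)$$
is entire of order one, does not vanish at $1$, and satisfies $\xi_F(s)=w\,\overline{\xi_F(1-\bar s)}$ with $|w|=1$. The Dedekind zeta-function of any number field is an example. By the zeros of $F$ we mean those of $\xi_F$.

\begin{theorem}\label{general}
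Let $F$ be an $L$-function of any degree and let $\delta>0$. For $0<h\le h_0(F,\delta)$ and $T\ge3$, the set of $t\in[T,2T]$ for which $F$ has no zero with $t<\gamma<t+h$ has measure at most
$$3T\exp\Big(-e^{-(\pi/2+\delta)/h}\log T\log\log T\Big).$$
\end{theorem}

This connects the two estimates in \eqref{little}. Fix $A>\pi/2$. For $h=A/\log\log\log T$ the measure is eventually below $1/T$, and we recover the theorem of Hall and Hayman. For $h=A/\log\log T$ it is at most $3T\exp(-(\log T)^c)$ with $c=c(A)>0$. Hence the conditional bound in \eqref{little} holds for almost all $t$, with no information on the real parts of the zeros.

\subsection{Strategy outline}
If an interval of length $h$ contains no ordinate, then $F'/F$ is holomorphic in a horizontal strip of width $h$. The functional equation makes it of size $\log T$ on the critical line. On the other hand, smallness at a distance $Mh$ to the right travels along the strip, with a loss of about $e^{-\pi M}$ in the exponent. This is the idea of Littlewood's proof and its refinements; see \cite[Chapter IX]{Ti}, \cite{Si} and \cite{HH}. There the smallness comes from the half-plane of absolute convergence.

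We start instead just to the right of the nearby zeros, and we first subtract Selberg's Dirichlet polynomial \cite{Se}. As in Soundararajan \cite{So}, its length is balanced against the number of its moments that can be computed. The outcome is that a gap of $\nu$ spacings forces one of two events. Either the polynomial is very large, or there is a zero at distance about $2\nu\log\log\nu/\log T$ from the critical line. Both events are rarer than exponential in $\nu$.

\section{A local form of Selberg's formula}

Fix an $L$-function $F$ and $0<\eps\le1/10$. Implied constants may depend on $F$ and $\eps$ only. Let $0<h\le1$ and $M\ge M_0$, where $M_0=M_0(F,\eps)\ge8/\eps$ is sufficiently large. Put
$$L=\log T,\quad\lambda=hL,\quad K=e^{(1+\eps)\pi M},\quad X=e^{K/h},\quad\sigma_1=\hh+(M+1)h,\quad\eta=\frac h{M^3}.$$
In Sections 2--4 we assume that
\begin{equation}\label{cond}
\lambda\ge4K/\eps.
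\end{equation}
Then $T$ is large, $M\le\log\lambda$, $K\le\lambda\le L$ and $X^2\le T^{\eps/2}$.

Write $s=\sigma+i\tau$ and $f(s)=F'/F(s)$. For $\sigma>1$ we have $f(s)=-\sum\Lambda_F(n)n^{-s}$ with $|\Lambda_F(n)|\le d\Lambda(n)$. The zeros lie in $0\le\beta\le1$ and are symmetric under $\rho\mapsto1-\bar\rho$. Hadamard's factorization and Stirling's formula give
\begin{equation}\label{had}
f(s)=B+\sum_\rho\Big(\frac1{s-\rho}+\frac1\rho\Big)-\frac d2L+O(1),\qquad\re B=-\sum_\rho\re\frac1\rho,
\end{equation}
for $|\sigma|\le L$ and $T/2\le\tau\le4T$; see \cite[Theorem 5.6]{IK}. Define
$$D(s)=\sum_{n\le X^2}\frac{\Lambda_F(n)}{n^s}\min\Big\{1,\frac{\log(X^2/n)}{\log X}\Big\},\qquad D^*(t)=\max_{\substack{1/2+\eta\le\sigma\le\sigma_1\\|\tau-t|\le h/2}}|D(s)|.$$
If also $\sigma\ge\hh$ and $s$ is not a zero, Selberg's formula reads
\begin{equation}\label{selb}
f(s)+D(s)=\frac1{\log X}\sum_\rho\frac{X^{\rho-s}-X^{2(\rho-s)}}{(s-\rho)^2}+O\Big(\frac1T\Big).
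\end{equation}
As in \cite[Theorem 14.20]{Ti}, it is obtained by moving the contour to the left in
$$\frac1{2\pi i}\int_{(2)}\frac{X^z-X^{2z}}{z^2}f(s+z)\,dz=D(s)\log X.$$
The error term collects the pole and the trivial zeros.

Call a zero \emph{remote} if $|\beta-\hh|>Mh$, and put
$$E(t)=\sum_{\rho\ \mathrm{remote}}\frac{T^{\eps|\beta-1/2|}}{1+L^2(t-\gamma)^2}.$$
We say that $t\in[T,3T]$ is \emph{good} if $E(t)\le1$ and $D^*(t)\le L/8$.

\begin{lemma}\label{local}
Let $t$ be good. Then no remote zero has $|\gamma-t|\le h$. Moreover, for $s=\sigma_1+i\tau$ with $|\tau-t|\le h/2$,
$$f(s)+D(s)\ll Le^{-K}\qquad\text{and}\qquad\sum_\rho\frac1{|s-\rho|^2}\ll\frac Lh.$$
\end{lemma}

\begin{proof}
Since $E(t)\le1$, each remote zero satisfies
$$1+L^2(t-\gamma)^2\ge e^{\eps M\lambda}>1+\lambda^2.$$
Hence $|t-\gamma|>h$. It follows that $|s-\rho|\ge|t-\gamma|/2$, and so $|s-\rho|^{-2}\le8L^2/(1+L^2(t-\gamma)^2)$. Using $E(t)\le1$ again,
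\begin{equation}\label{rem}
\sum_{\rho\ \mathrm{remote}}\frac{T^{\eps|\beta-1/2|/2}}{|s-\rho|^2}\le8L^2e^{-\eps M\lambda/2}\le L^2e^{-3\lambda}.
\end{equation}
The real part of \eqref{had} gives
$$\sum_\rho\frac{\sigma_1-\beta}{|s-\rho|^2}=\re f(s)+O(L).$$
We have $\sigma_1-\beta\ge-|\beta-\hh|\ge-\frac2{\eps L}T^{\eps|\beta-1/2|/2}$. By \eqref{rem}, the remote zeros therefore contribute at least $-O(L)$. All other zeros have $\sigma_1-\beta\ge h$, so
\begin{equation}\label{near}
\sum_{\rho\ \mathrm{not\ remote}}\frac1{|s-\rho|^2}\ll\frac{|f(s)|+L}h.
\end{equation}
The numerator in \eqref{selb} is at most $2X^{-h}=2e^{-K}$ in modulus if $\rho$ is not remote. It is at most $2T^{\eps|\beta-1/2|/2}$ if $\rho$ is remote. Since $1/\log X\le h$, we obtain
$$f(s)+D(s)\ll e^{-K}(|f(s)|+L)+L\lambda e^{-3\lambda}+T^{-1}\ll e^{-K}(|f(s)|+L).$$
As $K$ is large and $|D(s)|\le L/8$, this gives $f(s)\ll L$, and hence the first estimate. The second follows from \eqref{rem} and \eqref{near}, because $L^2e^{-3\lambda}\le L^2/\lambda=L/h$.
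\end{proof}

\section{The Dirichlet polynomial}

\begin{lemma}\label{poly}
We have
$$\meas\{t\in[T,3T]:D^*(t)>L/8\}\le T\exp\Big(-\frac{\lambda\log\lambda}{5K}\Big).$$
\end{lemma}

\begin{proof}
Let $P(s)$ be the part of $D(s)$ supported on primes, and define $P^*(t)$ in the same way as $D^*(t)$. For $\sigma\ge\hh+\eta$,
$$D(s)-P(s)\ll\sum_p\frac{\log p}{p^{1+2\eta}}\ll\frac1\eta=\frac{M^3L}\lambda.$$
Since $M\le\log\lambda$, this difference is at most $L/16$. It remains to bound the measure of the set where $P^*(t)>L/16$.

Let $m=\lfloor\lambda/2K\rfloor$. By \eqref{cond} we have $m\ge20$ and $m\ge2\lambda/5K$. The polynomial $P^m$ has length at most $X^{2m}\le T$. For $\sigma\ge\hh+\eta/2$, the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} gives
$$\int_0^{4T}|P(\sigma+i\tau)|^{2m}\,d\tau\ll T\,m!\Big(\sum_p\frac{d^2\log^2p}{p^{1+\eta}}\Big)^m\le T\Big(\frac{C_1m}{\eta^2}\Big)^m.$$
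Here and below the $C_j$ depend only on $F$ and $\eps$. The sub-mean value inequality on discs of radius $\eta/2$ shows that
$$P^*(t)^{2m}\le\frac4{\pi\eta^2}\int_{1/2+\eta/2}^{\sigma_1+\eta/2}\int_{t-h}^{t+h}|P(\sigma+i\tau)|^{2m}\,d\tau\,d\sigma.$$
Integrating over $t\in[T,3T]$, we find that $\int P^*(t)^{2m}\,dt\ll M^7T(C_1m/\eta^2)^m$. By Markov's inequality and $7\le m\le\lambda$, the measure in question is at most
$$C_2M^7T\Big(\frac{256\,C_1mM^6}{\lambda^2}\Big)^m\le T\Big(\frac{C_3M^7}\lambda\Big)^m\le T\lambda^{-m/2}.$$
The lemma follows, since $m/2\ge\lambda/5K$.
\end{proof}

\section{Zeros near a good height}

\begin{proposition}\label{key}
If $t$ is good, then more than $\lambda e^{-K}$ zeros, counted with multiplicity, satisfy $|\gamma-t|<h/2$. In particular there is at least one.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the multiset of these zeros, and suppose that $\#\mathcal Z\le\lambda e^{-K}$. The function
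$$g(s)=f(s)-\sum_{\rho\in\mathcal Z}\frac1{s-\rho}$$
is holomorphic in the strip $|\tau-t|<h/2$. Put $b=(1-\eps/4)h$.

\smallskip
\noindent(i) \textbf{The right edge.}
By Lemma \ref{local} no zero in $\mathcal Z$ is remote. Each is therefore at distance at least $h$ from the line $\sigma=\sigma_1$. Since $\#\mathcal Z/h\le Le^{-K}$, the lemma gives
\begin{equation}\label{right}
g(s)+D(s)\ll Le^{-K}\qquad(\sigma=\sigma_1,\ |\tau-t|\le b/2).
\end{equation}
In particular $g(s)\ll L$ there.

\smallskip
\noindent(ii) \textbf{A bound along the strip.}
Let $|\sigma-\hh|\le(M+1)h$ and $|\tau-t|\le b/2$, and put $s_1=\sigma_1+i\tau$. Then $|s_1-s|\le4Mh$. For $\rho\notin\mathcal Z$ we have $|s-\rho|\ge\eps h/8$, and so $|s_1-\rho|\ll M|s-\rho|$. By \eqref{had},
$$g(s)-g(s_1)=\sum_{\rho\notin\mathcal Z}\frac{s_1-s}{(s-\rho)(s_1-\rho)}+O(1)\ll M^2h\sum_\rho\frac1{|s_1-\rho|^2}+1.$$
Lemma \ref{local} now yields
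\begin{equation}\label{whole}
g(s)\ll M^2L\qquad\big(|\sigma-\hh|\le(M+1)h,\ |\tau-t|\le b/2\big).
\end{equation}

\smallskip
\noindent(iii) \textbf{The critical line.}
In the same region, \eqref{had} gives
$$\re g(s)=\sum_{\rho\notin\mathcal Z}\frac{\sigma-\beta}{|s-\rho|^2}-\frac d2L+O(1).$$
The map $\rho\mapsto1-\bar\rho$ preserves ordinates, so the sum vanishes when $\sigma=\hh$. Hence $|g(\hh+it)|\ge L/2-O(1)$.

Let $s_0=\hh+2\eta+it$. By \eqref{whole} and Cauchy's estimate on discs of radius $h/4$, we have $g'\ll M^2L/h$ on the segment from $\hh+it$ to $s_0$. Thus $g(s_0)=g(\hh+it)+O(L/M)$. As $|D(s_0)|\le L/8$, we conclude that
\begin{equation}\label{low}
|g(s_0)+D(s_0)|\ge L/4.
\end{equation}

\smallskip
\noindent(iv) \textbf{The maximum principle.}
Consider the rectangle $\hh+\eta\le\sigma\le\sigma_1$, $|\tau-t|\le b/2$, and the harmonic function
$$\phi(s)=\cos\Big(\frac{\pi(\tau-t)}b\Big)\,\frac{\sinh\big(\pi(\sigma-\frac12-\eta)/b\big)}{\sinh\big(\pi(\sigma_1-\frac12-\eta)/b\big)}.$$
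It lies in $[0,1]$ on the right edge and vanishes on the other three edges. By \eqref{right}, \eqref{whole} and $D^*(t)\le L/8$, the subharmonic function $\log|g+D|+K\phi$ is at most $\log(C_4M^2L)$ on the boundary. The same bound holds at $s_0$, and \eqref{low} gives
\begin{equation}\label{contra}
K\phi(s_0)\le\log(4C_4M^2).
\end{equation}
On the other hand $1\le h/b\le1+\eps/2$, so
$$K\phi(s_0)\ge K\,\frac{2\pi\eta}b\,e^{-\pi(M+1)h/b}\gg M^{-3}e^{\eps\pi M/2}.$$
This contradicts \eqref{contra} when $M_0$ is large enough.
\end{proof}

Let $\mathcal E$ be the set of $t\in[T,2T]$ for which at most $\lambda e^{-K}$ zeros satisfy $t<\gamma<t+h$. For such $t$ the point $t+h/2$ is not good. Lemma \ref{poly} therefore gives
\begin{equation}\label{master}
\meas\mathcal E\le\int_T^{3T}E(t)\,dt+T\exp\Big(-\frac{\lambda\log\lambda}{5K}\Big).
\end{equation}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}
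Take $F=\zeta$ and $\eps=\min\{\delta/9,1/10\}$. We use Jutila's refinement \cite{J} of Selberg's density theorem: uniformly for $0\le x\le\hh$,
\begin{equation}\label{jut}
\#\{\rho:\beta>\hh+x,\ 0<\gamma\le T\}\ll_\eps T^{1-(1-\eps)x}\log T.
\end{equation}
Put $Q=\nu/k$ and $h=2\pi\nu/L$, so that $\lambda=2\pi\nu$. Choose
$$M=\frac{1-\eps}{(1+\eps)\pi}\log\log Q,\qquad\text{so that}\qquad K=(\log Q)^{1-\eps}.$$
Since $\nu\ge Q\ge Q_0$, both $M\ge M_0$ and \eqref{cond} hold when $Q_0$ is large. Also $\lambda e^{-K}\ge\nu/Q=k$. Hence the set in the theorem is contained in $\mathcal E$.

We claim that
\begin{equation}\label{intE}
\int_T^{3T}E(t)\,dt\ll Te^{-(1-2\eps)M\lambda}.
\end{equation}
If $Mh\ge\hh$ there are no remote zeros. Otherwise the right-hand side is at least $T^{1/2}$, while the zeros with $|\gamma|>4T$ contribute
$$\ll T^{1+\eps/2}L^{-2}\sum_{|\gamma|>4T}\gamma^{-2}\ll T^{\eps/2}.$$
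For the other zeros we may assume by symmetry that $\beta>\hh$ and $\gamma>0$. Divide them into the ranges $Mh+j/L<\beta-\hh\le Mh+(j+1)/L$ with $j\ge0$. By \eqref{jut} their contribution is
$$\ll\frac1L\sum_{j\ge0}e^{\eps(M\lambda+j)}\cdot TL\,e^{-(1-\eps)(M\lambda+j)}\ll Te^{-(1-2\eps)M\lambda}.$$
This proves \eqref{intE}.

Finally, for large $Q_0$,
$$(1-2\eps)M\lambda\ge(2-8\eps)\nu\log\log Q,\qquad\frac{\lambda\log\lambda}{5K}\ge\nu(\log Q)^\eps\ge2\nu\log\log Q.$$
By \eqref{master} we get $\meas\mathcal E\ll T(\log Q)^{-(2-8\eps)\nu}$. A further factor $(\log Q)^{\eps\nu}$ absorbs the implied constant. \qed

\subsection{Proof of Corollary \ref{gaps}}
Let $\eps$ be small in terms of $\delta$. Split the ordinates into ranges $U\le\gamma_n<3U/2$, with $U\le T$ a power of $3/2$. If $\nu_0$ is large, a range can contain an $n$ with $\delta_n\ge\nu$ only when $U$ is large. By \eqref{little} it must then satisfy $\nu\le(\log U)/2\pi$.

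Put $\nu'=(1-\eps)\nu$. For each such $n$,
$$(\gamma_{n+1}-\gamma_n)\frac{\log U}{2\pi}\ge\nu'+1.$$
The intervals $(\gamma_n,\gamma_n+2\pi/\log U)$ are therefore disjoint. They lie in the set of Theorem \ref{main} with $(T,\nu,k)$ replaced by $(U,\nu',1)$. So their number is at most $U(\log U)(\log\nu')^{-(2-\eps)\nu'}$. Summing over $U$ gives $O\big(N(T)(\log\nu')^{-(2-\eps)\nu'}\big)$, which proves the first assertion. The second follows because $\sum_{\nu\ge3}e^{A(\nu+1)}(\log\nu)^{-\nu}$ converges. \qed

\subsection{Proof of Theorem \ref{general}}
Take $\eps=\min\{\delta/4,1/10\}$ and $M=1/(2h)$. Then no zero is remote, so $E(t)=0$. Also $K\le e^{(\pi/2+\delta/2)/h}$.

Suppose first that $L<K/h^2$. For small $h$ this implies $L\log L\le e^{(\pi/2+\delta)/h}$. The asserted bound is then at least $3T/e$, and there is nothing to prove.

Now suppose that $L\ge K/h^2$. Then \eqref{cond} holds for small $h$, and $\lambda\ge\sqrt L$. Hence
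$$\frac{\lambda\log\lambda}{5K}\ge\frac{hL\log L}{10K}\ge e^{-(\pi/2+\delta)/h}L\log L,$$
and the theorem follows from \eqref{master}. \qed

\end{document}
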